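\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ub}{\overline U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\nm}[1]{\langle #1\rangle}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Div}{Div}
\allowdisplaybreaks

\begin{document}

\title[Transonic shocks with arbitrary swirling inflow]{Transonic shocks for steady 3-d axisymmetric full Euler flows with arbitrary columnar swirling inflow in a finite cylindrical nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study axisymmetric transonic shocks of the steady full Euler system in a finite cylinder with prescribed receiver pressure. Fang, Gao, Xiang and Zhao constructed such shocks near special swirling inflows, whose Mach number solves a certain differential equation, under an upper bound on the radius. We treat every smooth columnar inflow with supersonic axial velocity, with no restriction on the swirl, the shear, the radius or the length. For inflows that are not special, which is the generic case, we find the sharp threshold on a small pressure perturbation for a nearly normal shock to exist. The shock stands at a distance from the exit of the order of the square root of the perturbation, and its shape solves an explicit nonlinear equation. When the excess pressure is positive, the shock is unique among all nearly normal shocks, wherever they are located. For special inflows we remove the bound on the radius and count the solutions exactly, away from finitely many positions. At these positions the earlier theorem does not extend.
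\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with transonic shocks in a finite circular cylinder for the steady Euler system of a polytropic gas,
\begin{equation}\label{euler}
\di(\rho\mathbf u)=0,\qquad \di(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\qquad \di(\rho B\mathbf u)=0 .
\end{equation}
Here $\mathbf u$, $\rho$, $p$ are the velocity, density and pressure, $\gamma>1$, and $B=\frac12|\mathbf u|^2+\frac{\gamma p}{(\gamma-1)\rho}$. We use the boundary conditions of Courant and Friedrichs \cite{CF}: the supersonic inflow and the pressure at the exit are prescribed, and the wall is impermeable. The position of the shock is one of the unknowns.

The closest earlier result is due to Fang, Gao, Xiang and Zhao \cite[Theorem 2.13]{FGXZ}. They start from a swirling inflow $\Ub_-(r)$ that depends only on the radius, and from the state $\Ub_+(r)$ behind a normal shock. They perturb the inflow and the exit pressure $\bar p_+$ by terms of size $\sigma$ and locate the shock. Their theorem has three restrictions.
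\begin{enumerate}
\item[(a)] The inflow is \emph{special}, that is, $\Ub_+$ is again a solution of \eqref{euler}. This ties the Mach number to the swirl by a differential equation. A stream of constant axial speed and temperature, for instance, is special only if it has no swirl.
\item[(b)] The radius is below a threshold $r_*$, and the swirl vanishes on the wall.
\item[(c)] The shock lies in an interval next to the entrance, under sign conditions on the data.
\end{enumerate}
Our aim is to remove these restrictions, above all (a). We proceed in two steps.

\smallskip
\noindent\underline{\emph{Step 1.}} If the inflow is not special, there is no background shock solution to perturb. Behind a flat shock the pressure gradient does not balance the centrifugal force, so the streamlines bend at a rate of order one. They can remain nearly parallel only over a short distance. We therefore look for a shock at distance $\sqrt{2\sigma Y(r)}$ from the exit. This leads to a convex second order equation $\cN(Y)=P$, where $P$ is the excess of the exit pressure over the normal shock pressure. We find the threshold $\lambda(P)=0$ for its solvability.

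\smallskip
\noindent\underline{\emph{Step 2.}} We show that this equation governs the Euler problem (Theorem \ref{main}). A nearly normal shock exists if $\lambda(P)>0$, and none exists anywhere in the nozzle if $\lambda(P)<0$. If $P>0$ the shock is unique, and to leading order it moves upstream when the exit pressure rises. Special inflows are the degenerate case of this mechanism. For them we obtain the existence and location result of \cite{FGXZ} for every radius and all but finitely many positions, with an exact count of the solutions (Theorem \ref{special}).

\smallskip
The main difficulty is that the subsonic domain collapses as $\sigma\to0$. Quadratic terms in the shock relations then enter at leading order, and a boundary layer forms at the wall. We label each streamline by the radius at which it crosses the shock. The Euler system becomes one elliptic equation for the displacement of the streamlines, and the exit condition becomes an ordinary differential equation. Our estimates are measured at the local thickness of the domain. They need no lower bound on that thickness, which is what allows us to prove non-existence and uniqueness.

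We recall some related work. Shocks in flat nozzles were studied in \cite{ChF,CCF,CY,XYY,PR}, and shocks in divergent nozzles in \cite{LXY,Park,WXX}. The swirl in \cite{PR,Park,WXX} is small. Fang and Xin \cite{FX} located the shock in an almost flat nozzle through a solvability condition, and Fang and Gao \cite{FG} did so for axisymmetric flows without swirl. The recent results with large gravity \cite{FGXZ2} and with a Coriolis force \cite{Zhang} also start from special inflows. Constant states with a small force are treated in \cite{WY}. A linear and numerical study of a vortex crossing a shock can be found in \cite{EHS}.

Several of our tools come from this literature. Streamline coordinates are used in \cite{CCF,FX}, and a version that is regular on the axis in \cite{WXX}. The passage to a higher dimension to remove the axis singularity is used in \cite{FGXZ}. For special inflows we combine the solvability condition of \cite{FX,FGXZ} with the device of leaving a constant free in the exit pressure \cite{CY,XYY}.

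Section 2 formulates the problem and states the results. Section 3 carries out Step 1. Section 4 rewrites the problem along streamlines, and Section 5 contains the linear estimate. Solutions are constructed in Section 6. Section 7 proves the a priori bounds, non-existence and uniqueness.

\section{Mathematical formulation and main theorems}

\subsection{The free boundary problem}
Fix $L,r_0>0$ and let $\Omega=(0,L)\times(0,r_0)$, with axial variable $z$ and radial variable $r$. Write $U=(u,v,w,p,\rho)$, where $u,v,w$ are the axial, radial and swirl velocities, and put $c^2=\gamma p/\rho$. For axisymmetric $C^1$ flows with $u>0$, system \eqref{euler} is equivalent to
\begin{equation}\label{axi}
\begin{gathered}
\partial_z(r\rho u)+\partial_r(r\rho v)=0,\qquad (u\partial_z+v\partial_r)(rw,\,B,\,p\rho^{-\gamma})=0,\\
\partial_z(\rho uv)+\partial_r(p+\rho v^2)=\rho(w^2-v^2)/r .
\end{gathered}
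\end{equation}
On a shock $z=\varphi(r)$ put $k=\varphi'$ and $j=\rho(u-kv)$. The Rankine--Hugoniot conditions are
\begin{equation}\label{RH}
[j]=0,\qquad j[u]+[p]=0,\qquad j[v]=k[p],\qquad [w]=[B]=0 .
\end{equation}
Given the upstream state $U$, their non-trivial solution $U_s=\mathcal S(U,k)$ is
\begin{equation}\label{polar}
\begin{gathered}
p_s=\frac{2j^2}{(\gamma+1)\rho(1+k^2)}-\mu^2p,\qquad (u_s,v_s)=(u,v)-\frac{p_s-p}{j}(1,-k),\\
w_s=w,\qquad \rho_s=\frac{j}{u_s-kv_s},\qquad\text{where }\mu^2=\frac{\gamma-1}{\gamma+1}.
\end{gathered}
\end{equation}
For $k=0$ the pressure $p_s$ equals $\Pi(U):=\frac2{\gamma+1}\rho u^2-\mu^2p$.

A \emph{columnar inflow} is a state $\Ub_-=(\bar u_-,0,\bar w,\bar p_-,\bar\rho_-)(r)\in C^3[0,r_0]$ with
\[
\bar p_-,\bar\rho_->0,\qquad \bar u_->\bar c_-,\qquad \bar p_-'=\bar\rho_-\bar w^2/r,\qquad \bar w(0)=\bar u_-'(0)=\bar\rho_-'(0)=0 .
\]
We put $\Ub_+=\mathcal S(\Ub_-,0)$. Then $\bar u_+<\bar c_+$, so $\Ub_+$ is quasi-subsonic in the terminology of \cite{FGXZ}.

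The flow ahead of the shock depends on the entrance data alone, and we regard it as given. For small $\sigma>0$, let $U_-^\sigma\in C^2(\overline\Omega)$ solve \eqref{axi} with
\begin{equation}\label{slip}
v=0\ \text{ on } r=r_0,\qquad v=w=0\ \text{ on } r=0,
\end{equation}
and assume that
\begin{equation}\label{up}
U_-^\sigma=\Ub_-+\sigma\dot U_-+o(\sigma)\quad\text{in }C^2(\overline\Omega).
\end{equation}
The choice $U_-^\sigma=\Ub_-$ is allowed. For the entrance data of \cite{FGXZ}, condition \eqref{up} holds with remainder $O(\sigma^2)$ by \cite[Theorem 2.9, Lemmas 6.1 and 6.2]{FGXZ}. Let $p_{ex}\in C^2[0,r_0]$ and fix $\alpha\in[\frac12,1)$.

\medskip
\noindent\textbf{Problem FBP.} Find $\varphi\in C^{1,\alpha}[0,r_0]$ with $0<\varphi<L$, and $U_+\in C^\alpha(\overline{\Omega_+})\cap C^1(\Omega_+)$, where $\Omega_+=\Omega\cap\{z>\varphi(r)\}$, such that
\begin{enumerate}
\item $U_+$ satisfies \eqref{axi} and \eqref{slip};
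\item $U_-^\sigma$ and $U_+$ satisfy \eqref{RH} and $[p]>0$ on $z=\varphi(r)$;
\item $p_+(L,r)=p_e(r):=\bar p_+(r)+\sigma p_{ex}(r)$.
\end{enumerate}
\medskip

We call $(U_+,\varphi)$ a \emph{$\delta$-solution} if moreover
\[
\|U_+-\Ub_+\|_{C^\alpha(\overline{\Omega_+})}+\|\varphi'\|_{C^\alpha[0,r_0]}\le\delta .
\]
This is our meaning of ``nearly normal''. It puts no restriction on the position of the shock.

The following functions of $r$ depend only on the inflow:
\begin{equation}\label{coef}
\begin{gathered}
Q=\bar\rho_+\bar u_+^2,\qquad \frac1a=\frac1Q-\frac1{\gamma\bar p_+},\qquad b=\frac{[\bar p]}Q,\qquad \kappa=\mu^2[\bar p],\qquad\vartheta=\frac\kappa{ab^2},\\
\omega=r\bar p_+^{1/\gamma},\qquad g=\frac{\bar\rho_+\bar w^2}r,\qquad n=\frac{\bar p_+'-g}Q .
\end{gathered}
\end{equation}
The first five are positive. Also $g,n\in C^2$ and $g(0)=n(0)=a'(0)=0$. The formula for $\Pi$ gives $2\gamma\bar p_+=2\bar\rho_-\bar u_-^2+(\gamma-1)[\bar p]$, and $Q=\bar\rho_-\bar u_-^2-[\bar p]$. Hence
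\begin{equation}\label{ident}
ab=\frac{2\gamma\bar p_+}{\gamma+1}=\frac{2\bar\rho_-\bar u_-^2}{\gamma+1}+\kappa,\qquad b\vartheta=\frac{(\gamma-1)[\bar p]}{2\gamma\bar p_+}<\frac12 .
\end{equation}

The inflow is \emph{special} if $n\equiv0$. These are the inflows of \cite[Lemma 2.5]{FGXZ}. If $\bar u_-$ and $\bar c_-$ are constant and $\bar w$ is arbitrary, then $Qn=(\bar p_+/\bar p_--\bar\rho_+/\bar\rho_-)\bar\rho_-\bar w^2/r$. The bracket is positive, since the shock heats the gas. So this inflow is special only for $\bar w\equiv0$.

The perturbations enter through the \emph{excess pressure}
\[
\mathcal P(z,r)=p_{ex}(r)-\nabla\Pi(\Ub_-(r))\cdot\dot U_-(z,r).
\]

\subsection{Step 1: Approximate shock fronts}
Let $\mathcal Y$ be the set of positive $Y\in C^2[0,r_0]$ with
\begin{equation}\label{robin}
bY'+nY=0\quad\text{at }r=0\text{ and }r=r_0 .
\end{equation}
For $Y\in\mathcal Y$ and $P\in C[0,r_0]$ define
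\begin{equation}\label{N}
\cN(Y)=-\frac a\omega\big(\omega(bY'+nY)\big)'+\kappa\frac{Y'^2}{2Y},\qquad
\lambda(P)=\sup_{Y\in\mathcal Y}\ \min_{[0,r_0]}\big(P-\cN(Y)\big).
\end{equation}
Since $\cN$ is homogeneous of degree one and $\int_0^{r_0}\frac\omega a\cN(Y)\,dr\ge0$, we have
\[
\min P\le\lambda(P)\le\int_0^{r_0}\frac\omega aP\,dr\Big/\int_0^{r_0}\frac\omega a\,dr .
\]
Also $\lambda(P+s)=\lambda(P)+s$ for constants $s$. Thus $\lambda(P+s)$ vanishes for exactly one $s$.

\begin{thm}\label{front}
Let $n\not\equiv0$ and $\lambda(P)>0$. Then $\cN(Y)=P$ has a largest solution $Y_P\in\mathcal Y$. If $\tilde P>P$ on $[0,r_0]$, then $Y_{\tilde P}>Y_P$. If $P>0$ on $[0,r_0]$, then $Y_P$ is the only solution in $\mathcal Y$.
\end{thm}

\subsection{Step 2: Shock solutions with prescribed receiver pressure}
The following is our main theorem. Constants may depend on all the data, but not on $\sigma$.

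\begin{thm}\label{main}
Let $\Ub_-$ be any columnar inflow that is not special, and let $P=\mathcal P(L,\cdot)$. For every sufficiently small $\delta>0$ there are $\sigma_0,C>0$ such that the following hold for $0<\sigma\le\sigma_0$.
\begin{enumerate}
\item[(i)] Every $\delta$-solution satisfies $L-\varphi+|\varphi'|+|U_+-\Ub_+|\le C\sqrt\sigma$.
\item[(ii)] If $\lambda(P)<0$, there is no $\delta$-solution.
\item[(iii)] If $\lambda(P)>0$, there is a $\delta$-solution with
\[
\varphi(r)=L-\sqrt{2\sigma Y_P(r)}+o(\sqrt\sigma)\quad\text{uniformly on }[0,r_0].
\]
\item[(iv)] If $P>0$ on $[0,r_0]$, the solution in {\rm(iii)} is the only $\delta$-solution.
\end{enumerate}
\end{thm}

\begin{cor}
Let $U_-^\sigma=\Ub_-$ be not special, let $\delta$ be small, and let the exit pressure be $\bar p_++s$ with $s$ a constant. For small $|s|$ there is exactly one $\delta$-solution if $s>0$, and none if $s\le0$.
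\end{cor}

For $s\ne0$ this is the case $p_{ex}=\pm1$. For $s=0$, apply (i) with $p_{ex}=0$ and let $\sigma\to0$.

For special inflows the shock may stand in the interior of the nozzle. Define
\begin{gather*}
I(z)=\int_0^{r_0}\frac\omega a\,\mathcal P(z,r)\,dr,\qquad \mathcal De=e'+\frac er+\frac gQe,\\
\mathcal Ae=-(a\mathcal De)'+\frac gQa\mathcal De-g\Big(\frac4r+\frac gQ\Big)e .
\end{gather*}
Expanding, and using $a'(0)=g(0)=0$, we find
\begin{equation}\label{A}
\mathcal Ae=-r^{-1}(rae')'+ar^{-2}e-Ve\quad\text{with }V\text{ bounded}.
\end{equation}
So the problem $\mathcal Ae=\beta Qe$, $e(0)=e(r_0)=0$, has finitely many negative eigenvalues $\beta$. The set of \emph{resonant positions}
\[
\mathcal R=\big\{z\in(0,L):\ -(m\pi)^2/(L-z)^2\text{ is an eigenvalue for some integer }m\ge1\big\}
\]
is therefore finite. Negative eigenvalues correspond to standing waves on a subcritical vortex in the sense of Benjamin \cite{Ben}.

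\begin{thm}\label{special}
Let $\Ub_-$ be special, and let $J\subset(0,L)\setminus\mathcal R$ be a compact interval. Suppose that the zeros $z_1,\dots,z_l$ of $I$ in $J$ are simple and interior, where $l\ge0$. For every sufficiently small $\delta$ and all small $\sigma$, there are exactly $l$ $\delta$-solutions with $\varphi(r_0)\in J$. They satisfy
\begin{equation}\label{Osigma}
\|U_+-\Ub_+\|_{C^\alpha(\overline{\Omega_+})}+\|\varphi'\|_{C^\alpha[0,r_0]}\le C\sigma
\end{equation}
and $\varphi(r_0)=z_i+o(1)$, $i=1,\dots,l$. If the remainder in \eqref{up} is $O(\sigma^2)$, then $|\varphi(r_0)-z_i|\le C\sigma$.
\end{thm}

\begin{rem}
The equation $I(z)=0$ is the solvability condition of \cite{FGXZ}, and the point $\dot z_*$ of \cite[Lemma 2.11]{FGXZ} is a simple zero. The hypothesis $r_0\le r_*$ there makes the linear problem coercive for every length, so that $\mathcal R=\emptyset$. Hence Theorem \ref{special} contains the existence and location statement of \cite[Theorem 2.13]{FGXZ}.

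That theorem also gives higher regularity up to the boundary, under compatibility conditions at the wall which we do not impose. Without them, solutions need not be $C^1$ at the corners. For example, if $w=0$ on the wall, then \eqref{axi} would force $p_e'(r_0)=0$.
\end{rem}

The next result shows that the limitations on the shock position in the two theorems are real.

\begin{prop}\label{limits}
{\rm(1)} There are special inflows, with $\bar w$ compactly supported in $(0,r_0)$, and lengths $L$ for which $\mathcal R\ne\emptyset$. For any special inflow and any $z_*\in\mathcal R$, one can modify $p_{ex}$ on a compact subset of $(0,r_0)$, without changing $I$, so that no sequence of solutions with $\sigma\to0$ satisfies \eqref{Osigma} and $\varphi(r_0)\to z_*$.

{\rm(2)} There is a non-empty $C^1$-open set of columnar inflows with the following property. Let the upstream flow be $\Ub_-$. Let $\varphi\in C^1$ and $U_+\in C(\overline{\Omega_+})\cap C^1(\Omega_+)$ satisfy conditions {\rm(1)} and {\rm(2)} of Problem FBP, with $\rho,u>0$ and $u^2+v^2<c^2$ in $\overline{\Omega_+}$. Then $L-\max\varphi\le C$, where $C$ does not depend on $L$ or on the exit pressure. No closeness to $\Ub_+$ is assumed.
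\end{prop}

We do not settle the borderline case $\lambda(P)=0$, uniqueness when $P$ is not positive, or the existence of solutions of larger amplitude near resonant positions.

\section{Approximate shock fronts}

Put $H=\sqrt{2Y}$ and $X=-(bY'+nY)$. The problem $\cN(Y)=P$, $Y\in\mathcal Y$, is then the case $f_1=f_2=0$ of the system
\begin{equation}\label{sys}
\begin{gathered}
-bH'=G+f_1,\qquad \frac{(\omega X)'}\omega=\frac Pa-\vartheta G^2+f_2,\qquad G=\frac XH+\frac{nH}2,\\
H>0,\qquad X(0)=X(r_0)=0 .
\end{gathered}
\end{equation}
The derivative of $\cN$ at $Y$ is
\[
\cN_YZ=-\frac a\omega\big(\omega(bZ'+nZ)\big)'+\kappa\Big(qZ'-\frac{q^2}2Z\Big),\qquad q=\frac{Y'}Y .
\]
We have $\cN_YY=\cN(Y)$, and $\cN_YZ\le\cN(Z)$ for $Z\in\mathcal Y$. Therefore
\begin{equation}\label{convex}
\cN_Y(Y-Z)\ge\cN(Y)-\cN(Z)\qquad(Y,Z\in\mathcal Y).
\end{equation}
Call $Y$ \emph{stable} if some $\Phi\in C^2$ satisfies \eqref{robin}, $\Phi\ge0$ and $\cN_Y\Phi>0$ on $[0,r_0]$.

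\begin{lem}\label{stable}
Let $Y$ be stable.
\begin{enumerate}
\item Every such $\Phi$ is positive. If $Z\in C^2$ satisfies \eqref{robin} and $\cN_YZ\ge0$, then $Z\ge0$.
\item For $(P,f_1,f_2)$ near $(\cN(Y),0,0)$ in $C^0\times L^1\times L^1$, system \eqref{sys} has a unique solution in a fixed $C^0$-neighbourhood of the pair $(H,X)$ given by $Y$. The solution is a Lipschitz function of the data.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At a zero of $\Phi$ we have $\Phi'=0$ and $\Phi''\ge0$. At the end points this follows from \eqref{robin}. Then $\cN_Y\Phi\le0$ at that point, which is impossible. If $Z$ were negative somewhere, then $Z+s\Phi$ would have minimum zero for some $s>0$, and the same argument would apply.

(2) Write \eqref{sys} as a fixed point equation in $C^0\times C^0$:
\[
H(r)=H(0)+X(r_0)-\int_0^r\frac{G+f_1}b,\qquad X(r)=\frac1{\omega(r)}\int_0^r\omega\Big(\frac Pa-\vartheta G^2+f_2\Big).
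\]
Since $\omega(s)\le C\omega(r)$ for $s\le r$, the right side is a smooth map. Its derivative in $(H,X)$ is compact. A solution $(\dot H,\dot X)$ of the homogeneous linearized equation gives $Z=H\dot H\in C^2$ with \eqref{robin} and $\cN_YZ=0$. By (1), $Z=0$, and then $\dot X=-(bZ'+nZ)=0$. The Fredholm alternative and the implicit function theorem give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{front}]
\emph{Step 1: a supersolution.} Let $Y_*=\exp(-\int_0^rn/b)$. Then $Y_*\in\mathcal Y$ and $f_*:=\cN(Y_*)=\kappa n^2Y_*/(2b^2)$. As $n\not\equiv0$, there is a constant $K$ with $\int_0^{r_0}\frac\omega a(1-Kf_*)=0$. Two integrations give $Y_1\in C^2$ with \eqref{robin} and $-\frac a\omega(\omega(bY_1'+nY_1))'=1-Kf_*$. For small $s>0$,
\[
\cN(Y_*+sY_1)\ge\cN_{Y_*}(Y_*+sY_1)\ge C^{-1}n^2+s-Cs|n|>0 .
\]
Choose $\underline Y\in\mathcal Y$ with $\cN(\underline Y)<P$. A large multiple $\overline Y$ of $Y_*+sY_1$ satisfies $\overline Y>\underline Y$ and $\cN(\overline Y)>P$.

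\emph{Step 2: continuation.} Let $P_s=(1-s)\cN(\overline Y)+sP$. Consider the set of $s\in[0,1]$ for which $\cN(Y)=P_s$ has a solution $Y\ge\underline Y$ in $\mathcal Y$. It contains $0$. By \eqref{convex}, each such $Y$ is stable with $\Phi=Y-\underline Y$. Lemma \ref{stable} shows that $Y>\underline Y$ and that the set is open. Since $\overline Y$ is stable, \eqref{convex} also gives $Y\le\overline Y$.

It remains to bound $S=X/H$. The second equation of \eqref{sys} gives $X\le Cr$. With \eqref{ident} we get
\[
HS'=\frac{P_s}a-\frac{\omega'}\omega X-\vartheta G^2+\frac{GS}b\ge C^{-1}S^2-C .
\]
Since $S$ vanishes at both ends, evaluation at a maximum of $|S|$ gives $|S|\le C$. So $(H,X)$ is bounded in $C^1$, and the set is closed. For $s=1$ we obtain a \emph{stable} solution $Y_P$.

\emph{Step 3: comparison.} By \eqref{convex} and Lemma \ref{stable}, every $Z\in\mathcal Y$ with $\cN(Z)\le P$ satisfies $Z\le Y_P$, and $Z<Y_P$ if $\cN(Z)<P$. This gives maximality and monotonicity. If $P>0$, every solution $Y$ is stable with $\Phi=Y$. It is then the largest solution by the same argument, so $Y=Y_P$.
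\end{proof}

\section{Reformulation of the problem behind the shock front}

\subsection{Streamline coordinates}
Label each streamline by the radius $y$ at which it crosses the shock, and write it as $r=R(z,y)$. Put
\[
\xi=\frac{R^2-y^2}{2y},\qquad N=\frac Ry=\Big(1+\frac{2\xi}y\Big)^{1/2}.
\]
Let $U_s(y)=\mathcal S(U_-^\sigma(\varphi(y),y),k(y))$, let $j(y)$ be the corresponding mass flux, and let $\tau_s=v_s/u_s$. The first line of \eqref{axi} says that the state $U$ at $(z,R(z,y))$ satisfies
\begin{equation}\label{state}
\rho u\Big(1+\xi_y+\frac\xi y\Big)=j,\quad v=\frac{u\xi_z}N,\quad w=\frac{w_s}N,\quad B=B_s,\quad \frac p{\rho^\gamma}=\frac{p_s}{\rho_s^\gamma}.
\end{equation}
Since $\bar u_+\ne\bar c_+$, these relations define $U$ near $\Ub_+$ as a smooth function of $(U_-^\sigma,k,\xi/y,\xi_y,\xi_z)$. For $U_-^\sigma=\Ub_-$, its first variation at $k=0$, $\xi=0$ is
\begin{equation}\label{var}
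\dot v=\bar u_+\xi_z,\qquad \dot w=-\bar w\,\xi/y,\qquad \dot p=a\mathcal D\xi,\qquad Q\dot u/\bar u_+=g\xi-\dot p .
\end{equation}
There is no term in $k$, because $j,B_s,p_s,\rho_s$ are even in $k$ when $v_-=0$. The second line of \eqref{axi} becomes
\begin{equation}\label{mom}
\partial_z\Big(\frac{jv}N\Big)+\partial_yp=\frac{j(w^2-v^2)}{yuN^2}.
\end{equation}

To fix the domain, put $h=L-\varphi$, $z=L-(1-t)h(y)$ and $\xi=h\,\zeta(t,y)$, where $(t,y)\in D=(0,1)\times(0,r_0)$. Then
\begin{equation}\label{chain}
k=-h',\qquad \xi_z=\zeta_t,\qquad \xi_y=h\zeta_y+h'\zeta+(1-t)h'\zeta_t .
\end{equation}
Write $\hat p=p-\bar p_+(y)$. We arrive at the following problem.

\medskip
\noindent\textbf{Problem L.} Find $h\in C^{1,\alpha}[0,r_0]$ with $0<h<L$ and $h'(0)=0$, and $\zeta\in C^{1,\alpha}(\overline D)$ vanishing on $t=0$, $y=0$ and $y=r_0$, such that
\begin{align}
\partial_t\Big(\frac{jv}N+(1-t)h'\hat p\Big)+\partial_y(h\hat p)&=h\Big(\frac{j(w^2-v^2)}{yuN^2}-\bar p_+'\Big)&&\text{weakly in }D,\label{L1}\\
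\zeta_t&=\tau_s&&\text{on }t=0,\label{L2}\\
p&=p_e(R)&&\text{on }t=1.\label{L3}
\end{align}

We measure functions at the local thickness $h$. Assume $|h'|\le\frac14$. Let $|f|_y$ be the $C^\alpha$ norm of $f$ on the cell $\{(t,y')\in\overline D:|y'-y|\le h(y)\}$, computed in the variables $(t,y'/h(y))$. Put
\[
\|f\|=\sup_y|f|_y,\qquad \nm\zeta_y=|\zeta|_y+|\zeta_t|_y+|h\zeta_y|_y+|h\zeta/y|_y .
\]
For $X\in C^{1,\alpha}[0,r_0]$ with $X(0)=0$ we have
\begin{equation}\label{hardy}
\|X'\|+\|X/y\|\le C\|X'+X/y\| .
\end{equation}
Indeed, if $f=X'+X/y$, then $X/y=\int_0^1sf(sy)\,ds$. This bounds $X/y$ everywhere, and it bounds $|X/y|_y$ when $y\le2h(y)$. On the other cells use $h(X/y)'=(h/y)(f-2X/y)$.

\begin{lem}\label{equiv}
Let $\delta$ and $\sigma$ be small.
\begin{enumerate}
\item A $\delta$-solution gives a solution of Problem L with $\|h'\|+\sup_y\nm\zeta_y\le C\delta$, and is determined by it.
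\item A solution of Problem L with $\|h'\|+\sup_y\nm\zeta_y\le\delta$ gives a solution of Problem FBP. It satisfies $|U_+-\Ub_+|\le C(\delta+\sigma)$ and
\[
\|U_+-\Ub_+\|_{C^\alpha}+\|\varphi'\|_{C^\alpha}\le C(\delta+\sigma)(\min h)^{-\alpha}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The relation $j[v]=k[p]$ gives $k(0)=0$. Define $\psi$ by $\psi_r=r\rho u$, $\psi_z=-r\rho v$ and $\psi=0$ on the axis. It increases strictly along the shock. So its level sets are graphs $r=R(z,y)$ from the shock to the exit, and $|R-y|\le C\delta h(y)$.

Integrate along the curves $z=L-(1-t)h(r)$. In the variables $(t,r)$ this gives
\[
\frac\psi{r^2}=\int_0^1s\,\big(\rho u-(1-t)k\rho v\big)(t,sr)\,ds .
\]
Thus $\psi/r^2$ is $C\delta$-close in $C^\alpha$ to a fixed positive $C^2$ function of $r$. Now $N^2$ is the quotient of the values of $\psi/r^2$ at $(\varphi(y),y)$ and at $(z,R)$. Hence $N=1+O(\delta)$ and $R_y=j/(N\rho u)=1+O(\delta)$. The change of variables is therefore uniformly bi-Lipschitz on each cell, in the scaled variables. The same quotient now gives $\|N-1\|\le C\delta$. The remaining bounds follow from \eqref{state} and \eqref{chain}.

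(2) The map $(z,y)\mapsto(z,R)$ fixes the shock, the axis and the wall, and $R_y$ is close to $1$. So it is a bi-Lipschitz map of $\overline{\Omega_+}$ onto itself. On the shock, $\xi_y=-k\xi_z=-k\tau_s$. Hence $U_s$ solves \eqref{state} there, and $U=U_s$. The boundary conditions and the estimates follow. It remains to prove that $\xi\in C^2(\Omega_+)$, since \eqref{state} and \eqref{mom} then give \eqref{axi}.

Fix $y_0\in(0,r_0)$ and use the variables $x=z-\varphi(y)$ and $y$. Equation \eqref{mom} says that $\di\mathbf A(y,\xi,\nabla\xi,k)\in C^\alpha$, where $\mathbf A=(jv/N-k\hat p,\hat p)$. The function $\mathbf A$ is of class $C^{1,\alpha}$. By \eqref{var} it is uniformly elliptic in $\nabla\xi$, and $|\partial_k\mathbf A|\le C(\delta+\sigma)$. Since $b>0$, condition \eqref{L2} expresses $k$ as a $C^{1,\alpha}$ function of $y$ and $\xi_x(0,y)$. The difference quotients $\chi$ of $\xi$ in $y$ are bounded, vanish on $x=0$, and solve
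\[
\di(\mathbf a\nabla\chi)=\di\big(\mathbf e\,\chi_x(0,y)+\mathbf f\big).
\]
Here $\mathbf a,\mathbf e,\mathbf f$ are bounded in $C^\alpha$ uniformly in the step, and $|\mathbf e|\le C(\delta+\sigma)$. Let $\phi(s)$ be the $C^\alpha$ seminorm of $\nabla\chi$ on $[0,s]\times[y_0-s,y_0+s]$. As $\mathbf e$ is small, Schauder estimates and interpolation give $\phi(s)\le\frac12\phi(s')+C'(s'-s)^{-m}$ for small $s<s'$. The numbers $C'$ and $m$ do not depend on the step. The usual iteration bounds $\phi$. Hence $k\in C^{1,\alpha}_{\rm loc}(0,r_0)$. Interior difference quotients now give $\xi\in C^{2,\alpha}_{\rm loc}(\Omega_+)$.
\end{proof}

\subsection{Expansion in a thin domain}
Put $\eps=\sqrt\sigma$, $S=\zeta(1,\cdot)$, $\Xi=hS$ and
\[
\Lambda=\eps+\max h+\|h'\|+\sup_y\nm\zeta_y,\qquad P_\sigma=\frac{p_e-\Pi(U_-^\sigma(L,\cdot))}\sigma .
\]
By \eqref{up}, $P_\sigma\to P=\mathcal P(L,\cdot)$ in $C^2$. For $F=(F_1,F_2,F_3)$ define
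\begin{gather*}
\cL_h\zeta=Q\zeta_{tt}+h\,\partial_y\big(ah(\zeta_y+\zeta/y)\big)-(ah)'\,h\zeta/y,\\
\Div_hF=\partial_tF_1+h\,\partial_yF_2+F_3,\qquad [F]_y=|F_1|_y+|F_2|_y+\sup_{\text{cell at }y}|F_3| .
\end{gather*}

\begin{lem}\label{expand}
Let $h>0$ and $\zeta$ be of class $C^{1,\alpha}$, with $h'(0)=0$, $\zeta(\cdot,0)=0$, $S(r_0)=0$ and $\Lambda$ small. Then \eqref{L1}, \eqref{L2}, \eqref{L3} are respectively equivalent to
\begin{align}
\cL_h\zeta+Qnh&=\Div_hF,\label{T1}\\
-bh'&=\zeta_t(0,\cdot)+F_4,\label{T2}\\
\frac{(\omega\Xi)'}\omega&=\frac{\sigma P_\sigma-\kappa h'^2}a+\frac{\zeta_t(1,\cdot)^2-b^2h'^2}2+n\Xi+F_5 .\label{T3}
\end{align}
The remainders are functionals of $(h,\zeta)$. They satisfy $F_1=F_4=0$ on $y=0$ and
\[
[F]_y+|F_4|_y\le C\Lambda^2,\qquad |F_5|_y\le C\Lambda^3 .
\]
Suppose that two pairs satisfy $\Lambda\le M\eps$ and $h\ge\eps/M$, and put
\[
d=\|h_1-h_2\|+\|h_1'-h_2'\|+\sup_y\nm{\zeta_1-\zeta_2}_y .
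\]
In the same norms, their remainders $F,F_4$ differ by at most $C_M\eps d$, and their remainders $F_5$ by at most $C_M\eps^2d$.
\end{lem}

\begin{proof}
Write $O_i$ for a term with $\|\cdot\|\le C\Lambda^i$. The quantities $\eps$, $h$, $h'$, $\zeta$, $\zeta_t$, $h\zeta_y$, $h\zeta/y$ are $O_1$. The quantities $\xi=h\zeta$ and $U_-^\sigma-\Ub_-$ are $O_2$. By \eqref{var} and \eqref{chain},
\[
\frac{jv}N=Q\zeta_t+O_2,\qquad \hat p=ah\Big(\zeta_y+\frac\zeta y\Big)+O_2,\qquad \Big|\frac{jw^2}{yuN^2}-g\Big|\le C\Lambda .
\]
Since $\zeta_t$ vanishes on the axis, $|\zeta_t|\le C\Lambda\min\{1,(y/h)^\alpha\}$. As $\alpha\ge\frac12$, this gives $hv^2/y\le C\Lambda^2$. We have proved \eqref{T1}. By \eqref{polar}, $\tau_s=bk+O_2$, which is \eqref{T2}. The terms $F_1$ and $F_4$ vanish on the axis because $\zeta_t$, $k$ and $v_-$ do.

Condition \eqref{L3} means that the first relation in \eqref{state} holds at $t=1$ when $\rho$ and $u$ are computed from the other four with $p=p_e(R)$. That is,
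\begin{equation}\label{exit}
1+\Xi'+\Xi/y=(1-k\tau_s)\,\rho_su_s/(\rho u),
\end{equation}
where $\rho=\rho_s(p/p_s)^{1/\gamma}$, $\tau=\zeta_t/N$ and
\[
u^2(1+\tau^2)=u_s^2(1+\tau_s^2)-(w^2-w_s^2)-\frac{2\gamma}{\gamma-1}\Big(\frac p\rho-\frac{p_s}{\rho_s}\Big).
\]
We have $R-y=2\Xi/(1+N)=\Xi+O_3$. Together with \eqref{polar}, this gives
\begin{gather*}
p-p_s=\bar p_+'\Xi+\sigma P_\sigma+\frac{2\bar\rho_-\bar u_-^2}{\gamma+1}k^2+O_3,\\
w^2-w_s^2=-\frac{2w_s^2}{yN^2}\,\Xi=-\frac{2\bar w^2}y\,\Xi+O_3,\qquad \tau^2-\tau_s^2=\zeta_t^2-b^2k^2+O_3 .
\end{gather*}
The quotient in \eqref{exit} is a smooth function of $U_s$ and of these three increments. It equals $1$ when they vanish. Each increment is $O_2$, so
\[
\frac{\rho_su_s}{\rho u}=1+\frac{p-p_s}a+\frac{w^2-w_s^2}{2\bar u_+^2}+\frac{\tau^2-\tau_s^2}2+O_3 .
\]
Insert this into \eqref{exit}. Use $k\tau_s=bk^2+O_3$, the first identity in \eqref{ident}, and
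\begin{equation}\label{id2}
\frac{\bar p_+'}a-\frac gQ=n-\frac{\bar p_+'}{\gamma\bar p_+}.
\end{equation}
The result is \eqref{T3}.

By Taylor's formula, each remainder is a sum of products of at least two of the $O_1$ quantities listed above, and of at least three in $F_5$. The coefficients are Lipschitz functions of these quantities. There are two kinds of exceptions. The term $h\zeta_t^2/y$ is a bounded quadratic form in $\zeta_t$, as shown above. The other terms are $\sigma(p_{ex}(R)-p_{ex}(y))$, $U_-^\sigma(L-h,y)-U_-^\sigma(L,y)$ and the second order Taylor remainder of $\bar p_+(R)$. By the regularity of the data, their derivatives with respect to $R$ or $h$ are $O_2$. The bounds for differences follow by changing one factor at a time.
\end{proof}

Equation \eqref{T1} suggests the splitting
\begin{equation}\label{split}
\zeta=\zeta^0+\eta,\qquad \zeta^0=tS+\tfrac12nh\,t(1-t).
\end{equation}
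Put $\tilde F=F-\big(0,\ ah(\zeta^0_y+\zeta^0/y),\ -(ah)'h\zeta^0/y\big)$. Since $hS'=\Xi'-h'S$ and $hS/y=\Xi/y$,
\begin{equation}\label{Ft}
[\tilde F]_y\le C\big(\Lambda^2+\|\Xi'\|+\|\Xi/y\|\big).
\end{equation}
From now on $G=S+nh/2$, where $S=\Xi/h$. Problem L is equivalent to the following system for $(h,\Xi,\eta)$:
\begin{gather}
\cL_h\eta=\Div_h\tilde F,\qquad \eta=0\text{ on }t=0,\ t=1,\ y=0,\qquad \eta=-\tfrac12nh\,t(1-t)\text{ on }y=r_0,\label{R1}\\
-bh'=G+e_1,\qquad \frac{(\omega\Xi)'}\omega=\frac{\sigma P_\sigma}a-\vartheta G^2+e_2,\qquad \Xi(0)=\Xi(r_0)=0,\label{R2}
\end{gather}
where
\begin{equation}\label{R3}
\begin{aligned}
e_1&=\eta_t(0,\cdot)+F_4,\\
e_2&=-(\vartheta+\tfrac12)(2G+e_1)e_1+\big(G-nh+\tfrac12\eta_t(1,\cdot)\big)\eta_t(1,\cdot)+F_5 .
\end{aligned}
\end{equation}
Here we used $\frac12((G-nh)^2-G^2)=-n\Xi$, which cancels the term $n\Xi$ in \eqref{T3}. Under the scaling $h=\eps H$, $\Xi=\eps^2X$, system \eqref{R2} is \eqref{sys} with data $(P_\sigma,e_1/\eps,e_2/\eps^2)$.

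\section{Linearized problem in the quasi-subsonic domain}

\begin{lem}\label{linear}
Let $h\in C^1[0,r_0]$ be positive. Let $F_1,F_2\in C^\alpha(\overline D)$ with $F_1=0$ on $y=0$, let $F_3\in L^\infty$, and let $c_*\in\mathbb R$. Then the problem
\[
\cL_h\eta=\Div_hF,\qquad \eta=0\text{ on }t=0,\ t=1,\ y=0,\qquad \eta=c_*t(1-t)\text{ on }y=r_0
\]
has a unique weak solution $\eta\in C^{1,\alpha}(\overline D)$.

Moreover, there are $\delta_1,\nu_0,C>0$, independent of $h$, with the following property. Assume $h+|h'|\le\delta_1$ and $0<\nu\le\nu_0$, and put $E(y)=\exp(-\nu\int_y^{r_0}ds/h)$. If $c_1,c_2>0$, $|c_*|\le c_2$ and $[F]_y\le c_1+c_2E(y)$ for all $y$, then
\[
\nm\eta_y\le C\big(c_1+c_2E(y)\big)\quad\text{for all }y .
\]
\end{lem}

\begin{proof}
By subtracting $c_*t(1-t)E\,y/r_0$ we may assume $c_*=0$.

\emph{Step 1: existence and local estimates.} Let $x=(y\cos\varpi,y\sin\varpi)$ and $\phi=\eta\cos\varpi$. The equation becomes
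\[
\partial_t\Big(\frac Qh\phi_t\Big)+\di_x(ah\nabla_x\phi)=\partial_t\Big(\frac{F_1\cos\varpi}h\Big)+\partial_{x_1}F_2+\frac{F_3\cos\varpi}h
\]
in $(0,1)\times\{|x|<r_0\}$, with $\phi=0$ on the boundary. The axis has zero capacity, so the two weak formulations agree. The coefficients are Lipschitz. The function $F_1\cos\varpi$ is $C^\alpha$ because $F_1$ vanishes on the axis. There is a unique solution in $H_0^1$. By uniqueness and rotation invariance it has the form $\eta\cos\varpi$. It is bounded, and it satisfies local $C^{1,\alpha}$ estimates away from the two edges \cite[Theorem 8.15, Corollary 8.36]{GT}.

To treat the edges we use linearity and assume $F_2=0$ or $F_1=0$. If $F_2=0$, reflect $\phi$ oddly across $t=0$ and $t=1$. If $F_1=0$, reflect $\eta$ oddly across $y=r_0$. In each case the remaining flux is extended evenly and stays $C^\alpha$. The principal coefficients stay Lipschitz and the others bounded. The edge becomes part of a smooth boundary, and the same estimates apply. After scaling by the local value of $h$ we obtain
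\begin{equation}\label{loc}
\sup_y\nm\eta_y\le C\big(\sup|\eta|+\sup_y[F]_y\big),
\end{equation}
with $C$ independent of $h$ when $h+|h'|\le\frac14$.

\emph{Step 2: the bound $\sup|\eta|\le C\sup_y[F]_y$.} We keep the assumption $F_2=0$ or $F_1=0$. If the bound fails for every $\delta_1$, there is a sequence with $\sup(h+|h'|)\to0$, $\sup_y[F]_y\to0$ and $\sup|\eta|=1$. Centre $x$ at a maximum point of $|\phi|$ and scale by the value of $h$ there. By \eqref{loc}, a subsequence converges to a bounded non-zero solution of $Q_0\phi_{tt}+a_0\Delta_x\phi=0$, with positive constants $Q_0,a_0$. Its domain is $(0,1)\times\mathbb R^2$ or the product of $(0,1)$ with a half-plane, and it vanishes on the boundary. Odd reflections and Liouville's theorem give a contradiction. By linearity, $\sup_y\nm\eta_y\le C\sup_y[F]_y$ for all $F$.

\emph{Step 3: the weight.} Let $W=c_1+c_2E$ and $m=hW'/W$. Then $0\le m\le\nu$ and $hm'=\nu m-m^2$, so $\|m\|\le C\nu$. The function $\tilde\eta=\eta/W$ solves
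\[
\cL_h\tilde\eta=\Div_h\frac FW+\frac{mF_2}W-h\,\partial_y(am\tilde\eta)-am\big(h\tilde\eta_y+h\tilde\eta/y+m\tilde\eta\big).
\]
Step 2 gives $\sup_y\nm{\tilde\eta}_y\le C+C\nu\sup_y\nm{\tilde\eta}_y$. The last term is absorbed if $\nu_0$ is small.
\end{proof}

\section{Existence of shock solutions to the nonlinear problem}

\subsection{Inflows that are not special}\label{sec:fix}
Let $n\not\equiv0$ and $\lambda(P)>0$. Let $Z_0=(H_0,X_0)$ correspond to the stable solution $Y_P$. In this subsection the local norms are those of $h_0=\eps H_0$. Put
\[
E_0=\exp\Big(-\frac{\nu_0}2\int_y^{r_0}\frac{ds}{h_0}\Big),\qquad W=\eps^{1/2}+E_0,\qquad\text{so that}\quad\int_0^{r_0}W\,dy\le C\eps^{1/2}.
\]
The weight allows the remainders in \eqref{R2} to be of leading order near the wall, while keeping them small in $L^1$.

Consider triples $\mathbf v=(\eta,e_1,e_2)\in C^{1,\alpha}(\overline D)\times C^\alpha[0,r_0]^2$ with $e_1(0)=0$ and with $\eta=0$ on $t=0$, $t=1$ and $y=0$. Let $\mathcal B_M$ be the closed ball of radius $M$ for the norm
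\[
\|\mathbf v\|_*=\sup_y\frac1{W(y)}\Big(\frac{\nm\eta_y+|e_1|_y}\eps+\frac{|e_2|_y}{\eps^2}\Big).
\]
For $\mathbf v\in\mathcal B_M$ and small $\eps$, define $\mathcal T\mathbf v=(\eta^*,e_1^*,e_2^*)$ in three stages.
\begin{enumerate}
\item Solve \eqref{R2} by Lemma \ref{stable}, with $Z=(h/\eps,\Xi/\eps^2)$ near $Z_0$. Note that $h'(0)=0$. Define $\zeta$ by \eqref{split}, and compute $\tilde F,F_4,F_5$ from $(h,\zeta)$.
\item Solve $\cL_{h_0}\eta^*=(\cL_{h_0}-\cL_h)\eta+\Div_h\tilde F$ with the boundary values in \eqref{R1}.
\item Define $e_1^*,e_2^*$ by \eqref{R3}, with $\eta^*,e_1^*$ in place of $\eta,e_1$.
\end{enumerate}
A fixed point of $\mathcal T$ solves \eqref{R1}--\eqref{R3}.

\begin{lem}\label{contract}
There is $M_0$ such that, for each $M\ge M_0$ and all small $\eps$, the map $\mathcal T$ is a contraction of $\mathcal B_M$ into itself.
\end{lem}

\begin{proof}
Below, $C$ is independent of $M$, and $o(1)$ refers to $\eps\to0$ with $M$ fixed. The symbol $\Delta$ denotes differences between the quantities belonging to two elements of $\mathcal B_M$.

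\emph{Step 1: the front.} The functions $e_1/\eps$ and $e_2/\eps^2$ have $L^1$ norm at most $CM\eps^{1/2}$. Lemma \ref{stable} gives $\sup|Z-Z_0|=o(1)$ and $\sup|\Delta Z|\le C\eps^{1/2}\|\Delta\mathbf v\|_*$. The equations then bound $Z'$ and $\Delta Z'$ in $L^\infty$. Since $\|f\|\le\sup|f|+C\eps\sup|f'|$ for functions of $y$, we get
\begin{equation}\label{Z}
\|Z-Z_0\|=o(1),\qquad \|\Delta Z\|\le C_M\eps^{1/2}\|\Delta\mathbf v\|_* .
\end{equation}
Write $Z=(H,X)$. Using the equations again, together with \eqref{hardy}, we find
\[
\|Z'\|+\|X/y\|\le C_M,\qquad \|\Delta Z'\|+\|\Delta X/y\|\le C_M\|\Delta\mathbf v\|_* .
\]
So Lemma \ref{expand} applies with $\Lambda\le C_M\eps$ and $d\le C_M\eps\|\Delta\mathbf v\|_*$. With the definition of $\tilde F$, it gives
\begin{equation}\label{rem}
[\tilde F]_y+|F_4|_y+\eps^{-1}|F_5|_y\le C_M\eps^2\le C_M\eps^{1/2}\cdot\eps W(y).
\end{equation}
The differences obey the same bound multiplied by $\|\Delta\mathbf v\|_*$.

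\emph{Step 2: the elliptic problem.} Put $\varrho=h/h_0$. Then
\[
h\,\partial_yf=h_0\,\partial_y(\varrho f)-(h'-\varrho h_0')f .
\]
By \eqref{Z} and \eqref{rem}, the right side of the equation for $\eta^*$ is therefore $\Div_{h_0}\hat F$, where $\hat F_1=F_1$ and
\[
[\hat F]_y\le o(1)\,\eps W,\qquad [\Delta\hat F]_y\le o(1)\,\eps W\|\Delta\mathbf v\|_* .
\]
The wall datum satisfies $|c_*|\le C\eps$ and $|\Delta c_*|\le C\eps^{3/2}\|\Delta\mathbf v\|_*$. Lemma \ref{linear} yields
\[
\nm{\eta^*}_y\le C\eps W,\qquad \nm{\Delta\eta^*}_y\le o(1)\,\eps W\|\Delta\mathbf v\|_* .
\]

\emph{Step 3: the new remainders.} By \eqref{Z}, $\|G\|+\|h\|\le C\eps$ and $\|\Delta G\|+\|\Delta h\|\le C_M\eps^{3/2}\|\Delta\mathbf v\|_*$. Also $W\le2$ and $e_1^*(0)=0$. Now \eqref{R3} gives $\|\mathcal T\mathbf v\|_*\le C$ and $\|\Delta\mathcal T\mathbf v\|_*\le o(1)\|\Delta\mathbf v\|_*$. Take $M_0=C$.
\end{proof}

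\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
The fixed point solves Problem L, with $\Lambda\le C\eps$ and $h=\eps(H_0+o(1))$. By Lemma \ref{equiv} it gives a $C\eps^{1-\alpha}$-solution of Problem FBP.
\end{proof}

\subsection{Special inflows}
\begin{proof}[Proof of Theorem \ref{special}]
Fix $z\in J$ and put $\varphi(y)=z-\int_y^{r_0}k$. Replace $p_e$ by $p_e+s$, with an unknown constant $s$. The unknown is $\mathbf x=(\zeta,k,s)$, where $\zeta\in C^{1,\alpha}(\overline D)$ vanishes on $t=0$, $y=0$, $y=r_0$, and $k$ lies in $C^\alpha_0=\{k\in C^\alpha:k(0)=0\}$.

Let $\mathcal F$ be the space of distributions $\partial_tF_1+\partial_yF_2+F_3$, with $F$ as in Lemma \ref{linear} and with the quotient norm. Write \eqref{L1}--\eqref{L3} as $\mathcal G(\mathbf x;z,\sigma)=0$, with values in $\mathcal F\times C^\alpha_0\times C^\alpha$. The term $\zeta_t^2/y$ is a bounded quadratic map into $L^\infty$, because $\alpha\ge\frac12$. Hence $\mathcal G$ is $C^1$ in $(\mathbf x,z)$ near $\mathbf x=0$, and it converges in $C^1$ as $\sigma\to0$. Since $n\equiv0$,
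\[
\mathcal G(0;z,\sigma)=O(\sigma),\qquad \partial_z\mathcal G(\mathbf x;z,\sigma)=O(\sigma+\|\mathbf x\|).
\]
Let $\ell=L-z$. By \eqref{var} and \eqref{id2}, the derivative at $\mathbf x=0$, $\sigma=0$ is
\begin{equation}\label{DG}
(\zeta,k,s)\mapsto\Big(Q\zeta_{tt}-\ell^2\mathcal A\zeta,\ \ \zeta_t(0,\cdot)-bk,\ \ \frac a\omega\big(\omega\ell\zeta(1,\cdot)\big)'-s\Big).
\end{equation}

This map is an isomorphism. Indeed, integrating the third component against $\omega/a$ determines $s$. That component then determines $\zeta(1,\cdot)\in C^{1,\alpha}$, vanishing at both ends. The first component is now a Dirichlet problem. By \eqref{A} its operator is $\cL_\ell+\ell^2V$, a compact perturbation of the isomorphism in Lemma \ref{linear}. A sine expansion in $t$ shows that its kernel is trivial when $z\notin\mathcal R$. Finally, the second component determines $k$.

The implicit function theorem gives a unique solution $\mathbf x(z,\sigma)$ in a ball independent of $z\in J$ and of small $\sigma$. Both $\mathbf x$ and $\partial_z\mathbf x$ are $O(\sigma)$. Therefore the exit condition reads
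\[
\frac a\omega(\omega\Xi)'=s+\sigma\mathcal P(z,\cdot)+o(\sigma),
\]
where the $z$-derivative of the remainder is also $o(\sigma)$. Integration against $\omega/a$ gives
\[
s(z,\sigma)\int_0^{r_0}\frac\omega a\,dr=-\sigma I(z)+o(\sigma)\quad\text{in }C^1(J).
\]
The error is $O(\sigma^2)$ in $C^0(J)$ if the remainder in \eqref{up} is $O(\sigma^2)$. So $s(\cdot,\sigma)$ has exactly $l$ zeros in $J$, at the stated positions. By Lemma \ref{equiv}, they correspond one to one to the $\delta$-solutions with $\varphi(r_0)\in J$, and \eqref{Osigma} holds.
\end{proof}

\section{Non-existence and uniqueness of shock solutions}

\subsection{A priori estimates}
Let $n\not\equiv0$. We consider an arbitrary sequence of $\delta$-solutions with $\delta\to0$ and $\sigma\to0$, and omit the index. Put $\bar h=\max h$.

\begin{lem}\label{apriori}
Along the sequence, $\Lambda\to0$ and eventually $\Lambda\le C(\eps+\bar h)$. With $E$ as in Lemma \ref{linear} for $\nu=\nu_0$, we have
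\begin{gather}
\|\Xi'\|+\|\Xi/y\|\le C\Lambda^2,\qquad \nm\eta_y+|e_1|_y+\Lambda^{-1}|e_2|_y\le C\big(\Lambda^2+h(r_0)E(y)\big),\label{a1}\\
|e_1|\le C(\Lambda^2+h),\qquad |e_2|\le C(\Lambda^3+h|S|+h^2),\label{a2}\\
\|e_1\|_{L^1}\le C\Lambda^2,\qquad \|e_2\|_{L^1}\le C\Lambda^3 .\label{a3}
\end{gather}
\end{lem}

\begin{proof}
Suppose that $\bar h$ does not tend to zero. Since $h'\to0$, a fixed strip next to the exit lies in $\Omega_+$ along a subsequence. Passing to the limit in the last equation of \eqref{axi} gives $\bar p_+'=g$, contrary to $n\not\equiv0$. Hence $\bar h\to0$, and $\Lambda\to0$ by Lemma \ref{equiv}.

The first bound in \eqref{a1} follows from \eqref{T3} and \eqref{hardy}. The second follows from \eqref{Ft}, Lemma \ref{linear} and \eqref{R3}. Once $|h'|\le\nu_0$, we have $h(r_0)E(y)\le h(y)$. With \eqref{R3} this gives \eqref{a2}. Since $E=hE'/\nu_0$, we have $\int E\le\bar h/\nu_0$, which gives \eqref{a3}.

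Next, \eqref{split}, \eqref{a1} and \eqref{T2} imply
\begin{equation}\label{a4}
\Lambda\le C\big(\eps+\bar h+\max|S|+\Lambda^2\big).
\end{equation}
Put $T=\sigma+\Lambda\bar h+\Lambda^3$. The term $-\vartheta G^2$ in \eqref{R2} is non-positive, so $\Xi\le CTy$. By \eqref{R2} and \eqref{a2},
\[
hS'=\frac{(\omega\Xi)'}\omega-\frac{\omega'}\omega\Xi+\frac{S(G+e_1)}b\ge\Big(\frac1b-\vartheta\Big)S^2-CT .
\]
The coefficient of $S^2$ is positive by \eqref{ident}, and $S$ vanishes at both ends. At a maximum of $|S|$ we get $S^2\le CT$. Together with \eqref{a4}, this gives $\Lambda\le C(\eps+\bar h)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
If one of the assertions (i), (ii), (iv) failed for arbitrarily small $\delta$ and $\sigma$, we would obtain a sequence as above. We pass to subsequences freely.

\emph{Step 1: scaling limits.} Let $\ell\to0$ satisfy $\Lambda\le C\ell$ and $\sigma/\ell^2\to\theta$. By \eqref{a1}, the functions $h/\ell$ and $\Xi/\ell^2$ converge uniformly to Lipschitz functions $H\ge0$ and $X$, with $X(0)=X(r_0)=0$. Multiply the first equation of \eqref{R2} by $h$. In the second, note that $\vartheta G^2-\kappa h'^2/a$ is $O(\Lambda^3)$ in $L^1$, by \eqref{a3}. Weak lower semicontinuity gives
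\begin{equation}\label{lim}
X=-\big(bHH'+\tfrac12nH^2\big),\qquad \frac a\omega(\omega X)'+\kappa H'^2\le\theta P\qquad\text{a.e.}
\end{equation}

\emph{Step 2: proof of} (i). Take $\ell=\Lambda$ and suppose $\theta=0$. Integrating the inequality in \eqref{lim} against $\omega/a$ shows that $H$ is constant. Then $\omega X$ is non-increasing and vanishes at both ends, so $X=0$. Thus $nH^2=0$, and $H=0$ because $n\not\equiv0$. But then $\eps+\bar h=o(\Lambda)$, which contradicts Lemma \ref{apriori}. Hence $\Lambda\le C\eps$, and (i) follows from Lemma \ref{equiv}. From now on $\ell=\eps$ and $\theta=1$.

\emph{Step 3: proof of} (ii). For $s>0$ put $Y=\frac12H^2+sY_*$, with $Y_*$ from Section 3. Then $Y>0$ and $bY'+nY=-X$, so $Y\in C^1$. The Cauchy--Schwarz inequality gives $Y'^2/(2Y)\le H'^2+Cs$. Hence $f=(\omega X)'/\omega\in L^\infty$ satisfies
\[
af\le P+Cs-\kappa\frac{Y'^2}{2Y}\quad\text{a.e.},\qquad \int_0^{r_0}\omega f=0 .
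\]
The upper bound is continuous. Mollifying $f$ and adding small constants, we find continuous $f_i\to f$ in $L^1$ with $\int\omega f_i=0$ which satisfy the same bound up to $o(1)$. Define $X_i=\omega^{-1}\int_0^r\omega f_i$, and define $Y_i$ by $bY_i'+nY_i=-X_i$ and $Y_i(0)=Y(0)$. Then $Y_i\to Y$ in $C^1$. For large $i$ we have $Y_i\in\mathcal Y$ and $\cN(Y_i)\le P+Cs+o(1)$. Letting $s\to0$ gives $\lambda(P)\ge0$. This proves (ii).

\emph{Step 4: proof of} (iv). Let $P>0$. We first show that $H$ has no zero. The function $K=\Xi/h^2$ vanishes at both ends. By \eqref{R2}, \eqref{a2} and \eqref{ident},
\begin{align*}
h^2\frac{(\omega K)'}\omega&=\frac{\sigma P_\sigma}a-\vartheta G^2+e_2+\frac{2S(G+e_1)}b\\
&\ge\frac{\sigma P_\sigma}a+\frac{S^2}b-C\big(h|S|+h^2+\eps^3\big)\ \ge\ C^{-1}\sigma-Ch^2 .
\end{align*}
Multiply by $\omega/h^2$ and integrate. This gives $\int\omega\,\sigma h^{-2}\le C$, so $\int_0^{r_0}yH^{-2}\,dy<\infty$ by Fatou's lemma. A Lipschitz function with this property has no zero in $[0,r_0]$.

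Since $H>0$, the function $G/\eps$ converges uniformly. By \eqref{a3}, the pair $(H,X)$ solves \eqref{sys} with $f_1=f_2=0$. Theorem \ref{front} gives $(H,X)=Z_0$. In particular $h/h_0\to1$ uniformly. So the local norms of $h$ and $h_0$ are equivalent, and $E\le E_0$.

By \eqref{a1}, the triple $\mathbf v=(\eta,e_1,e_2)$ lies in $\mathcal B_M$ for a fixed $M\ge M_0$. The pair $(h/\eps,\Xi/\eps^2)$ lies in the uniqueness neighbourhood of Lemma \ref{stable}. Thus $\mathbf v$ is a fixed point of $\mathcal T$. By Lemma \ref{contract}, the solution eventually coincides with the one constructed in Section \ref{sec:fix}. This proves (iv). \qed

\subsection{Proof of Proposition \ref{limits}}
(1) Take $\bar u_-=1$, and fix the Mach number and the pressure on the axis. By \cite[Lemma 2.6 and its proof]{FGXZ}, each smooth $\bar w$ with $\bar w(0)=0$ determines a special inflow. Its pressure and density are fixed positive continuous functions of $\int_0^r\bar w^2s^{-1}ds$, and so are $a$, $Q$ and $\bar\rho_+$.

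Let $\bar w^2/r$ have integral one and be supported in an interval of length $\ell$ around $r_0/2$. Fix a cut-off function $\chi\in C_c^\infty(0,r_0)$ equal to $1$ near $r_0/2$, and put $e=\chi r^{-1}\exp(-\int_0^rg/Q)$. Then $\mathcal De$ is bounded as $\ell\to0$, while $\int g^2\ge1/(C\ell)$. Hence, for small $\ell$,
\[
\int_0^{r_0}re\,\mathcal Ae\,dr=\int_0^{r_0}r\Big(a(\mathcal De)^2-g\Big(\frac4r+\frac gQ\Big)e^2\Big)dr<0 .
\]
So there is a negative eigenvalue, and $\mathcal R\ne\emptyset$ for large $L$.

Now let $z_*\in\mathcal R$, with integer $m$ and eigenfunction $e$. Choose $\chi\in C_c^\infty(0,r_0)$ with $\int rQ\chi e\ne0$. The profiles $p_{ex}$ and $p_{ex}+a(\omega\chi)'/\omega$ give the same function $I$. Suppose that both admit sequences as in the statement. Along subsequences, $\zeta/\sigma$ converges in $C^1$ to solutions of the two linearized problems. By \eqref{DG}, their difference solves $Q\zeta_{tt}=(L-z_*)^2\mathcal A\zeta$. It equals $\chi/(L-z_*)$ on $t=1$ and vanishes on the other sides. Testing with $y\,e(y)\sin(m\pi t)$ gives $\int rQ\chi e=0$, a contradiction. So one of the two profiles has the required property.

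(2) Let $\Gamma=(\frac{\gamma+1}2)^{\gamma/(\gamma-1)}$. Choose an inflow with $\bar w=0$ and $\bar p_+(r_0)>\Gamma^2\bar p_+(0)$, which holds if $\bar\rho_-\bar u_-^2$ is large enough at the wall. Consider the columnar inflows that are $C^1$-close to it.

Since $u>0$, every streamline in $\Omega_+$ issues from the shock. The relation $j[v]=k[p]$ shows that the shock is normal on the axis and on the wall. Along these two lines $w$, $B$ and the entropy are constant, and hence so is $p\,(1+\frac{\gamma-1}2u^2/c^2)^{\gamma/(\gamma-1)}$. As $u<c$,
\[
p(z,r_0)-p(z,0)\ge\Gamma^{-1}\bar p_+(r_0)-\Gamma\bar p_+(0)=:d_0>0\qquad\text{for }z>\max\varphi .
\]
The entropy increases across the shock and $B$ is conserved. So $\rho$ and $|\mathbf u|$ are bounded in terms of the inflow. Conservation of mass then gives $y\le CR$ on the streamline with label $y$. Therefore $|w|=y|\bar w(y)|/R\le C\|\bar w'\|_\infty R$.

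Integrate the last equation of \eqref{axi} over $(\max\varphi,L)\times(0,r_0)$ and drop the term $-\rho v^2/r$. We obtain
\[
\big(d_0-C\|\bar w'\|_\infty^2\big)(L-\max\varphi)\le2r_0\sup|\rho uv|\le C .
\]
The first factor is at least $d_0/2$ if the neighbourhood is small. \qed

\end{document}
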